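\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\title[Least energy solutions at resonance]{Least energy solutions of the $4d$ Brezis-Nirenberg equation at resonance: The sharp role of multiplicity and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study least energy sign-changing solutions of $-\Delta u=\lambda u+u^3$, $u\in H_0^1(\Omega)$, when $\lambda$ is a Dirichlet eigenvalue of a bounded domain $\Omega\subset\R^4$. A recent theorem of He, Liu, Wei and Wu asserts that they always exist if $\partial\Omega$ is smooth. We show that this is true for simple eigenvalues and false already for double ones: there is a $C^\infty$ domain on which, at $\lambda=\lambda_2=\lambda_3$, the equation has infinitely many solutions but none of least energy. At simple eigenvalues above $\lambda_1$ we remove every assumption on the boundary and prove that the least energy is strictly below the energy of one bubble. The same holds at double eigenvalues of simply connected domains. At $\lambda_1$ the boundary assumption cannot be removed. If the boundary is analytic, least energy solutions exist up to multiplicity four.

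\vspace{3mm}\noindent{\bf Keywords:} Brezis-Nirenberg equation; Least energy solution; Sign-changing solution; Resonance; Boundary blow-up.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B33; 35B44; 35J20; 35P05.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
This paper concerns the Brezis-Nirenberg equation
\begin{equation}\label{BN}
-\Delta u=\lambda u+u^3\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega),
\end{equation}
on a bounded domain $\Omega\subset\R^4$. Let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the Dirichlet eigenvalues, repeated according to multiplicity, and let $S$ be the best constant in $S\|u\|_4^2\le\|\nabla u\|_2^2$. The energy of a solution is $E(u)=\frac14\|u\|_4^4$. For $\lambda\ge\lambda_1$ every nontrivial solution changes sign. A least energy sign-changing solution is then a solution attaining
\[
m(\lambda)=\inf\{E(u)\mid u\ne0\text{ solves \eqref{BN}}\},\qquad \inf\emptyset=+\infty .
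\]

Brezis and Nirenberg \cite{BN} found positive solutions for $0<\lambda<\lambda_1$. The range $\lambda\geq\lambda_1$ was first treated by Cerami, Fortunato and Struwe \cite{CFS} and by Capozzi, Fortunato and Palmieri \cite{CFP}. Szulkin, Weth and Willem \cite{SWW} proved that $m(\lambda)$ is attained, with $m(\lambda)<\frac14S^2$, if $\lambda$ is not an eigenvalue. In dimensions at least five their result includes the eigenvalues, but in dimension four it does not. Clapp and Weth \cite{CW} obtained the following on smooth domains:
\begin{equation}\label{CW}
m(\lambda)<\tfrac12S^2\quad\text{if $\lambda$ is an eigenvalue of multiplicity at most four.}
\end{equation}
Cheikh Ali and Premoselli \cite{AP} showed that the right limit of $m$ at an eigenvalue lies in $(0,\frac14S^2]$, and expected it to equal $\frac14S^2$. Finally, He, Liu, Wei and Wu \cite[Theorem 1.2]{HLWW} stated that a least energy sign-changing solution exists for every $\lambda>0$ whenever $\partial\Omega$ is smooth. The new case in that statement is the one in which $\lambda$ is an eigenvalue.

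\subsection{Main results}
It is natural to ask whether smoothness can be dropped from this statement. We shall see that it can at most eigenvalues, while at multiple eigenvalues even smoothness is not enough. The answer depends on the function
\[
h(x)=\Big(\sum_i e_i(x)^2\Big)^{1/2},
\]
where $\{e_i\}$ is an $L^2$-orthonormal basis of $X=\ker(-\Delta-\lambda)$, and $h\equiv0$ if $X=\{0\}$. We write $d(x)=\operatorname{dist}(x,\R^4\setminus\Omega)$.

\begin{theorem}\label{thmA}
Let $\Omega\subset\R^4$ be any bounded domain and $\lambda\ge\lambda_1$. If $h$ has a zero in $\Omega$, then $m(\lambda)$ is attained and $m(\lambda)<\frac14S^2$. This applies to every simple eigenvalue $\lambda>\lambda_1$, and to every double eigenvalue if $\Omega$ is simply connected. Moreover, for every $\lambda\ge\lambda_1$,
\begin{equation}\label{limit}
\lim_{\lambda'\to\lambda^+}m(\lambda')=\min\{m(\lambda),\tfrac14S^2\}.
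\end{equation}
\end{theorem}

Thus, at these eigenvalues, $m$ is right continuous and the limit is not the one expected in \cite{AP}. If $h$ has no zero, the boundary matters.

\begin{theorem}\label{thmB}
Let $\partial\Omega$ be smooth and let $\lambda$ be an eigenvalue with $m(\lambda)<\frac12S^2$. If $m(\lambda)$ is not attained, then $m(\lambda)=\frac14S^2$, and there are $c>0$ and $\xi_j\in\Omega$ with
\begin{equation}\label{flat}
d(\xi_j)\to0,\qquad 0<h(\xi_j)\le\exp\big(-c\,d(\xi_j)^{-2}\big).
\end{equation}
Consequently $m(\lambda_1)$ is attained. If $\partial\Omega$ is real analytic, $m(\lambda)$ is attained at every eigenvalue of multiplicity at most four.
\end{theorem}

Our principal result is that this loss of compactness does occur.

\begin{theorem}\label{thmC}
There are
\begin{enumerate}
\item[$(a)$] a bounded domain in $\R^4$ with $C^\infty$ boundary and $\lambda=\lambda_2=\lambda_3<\lambda_4$,
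\item[$(b)$] a bounded domain in $\R^4$, smooth except at one boundary point, and $\lambda=\lambda_1$,
\end{enumerate}
such that in each case $m(\lambda)=\frac14S^2$, while every nontrivial solution of \eqref{BN} has energy greater than $\frac14S^2$. In particular, \eqref{BN} has infinitely many sign-changing solutions and no least energy sign-changing solution.
\end{theorem}

Part $(a)$ disproves \cite[Theorem 1.2]{HLWW} as stated. Together, the theorems show that multiplicity one is the exact bound which guarantees a least energy solution at an eigenvalue of a smooth domain. They also show that $\lambda_1$ is the only simple eigenvalue at which a boundary assumption is needed. Simple connectedness cannot be omitted from Theorem~\ref{thmA}, and analyticity cannot be weakened to $C^\infty$ in Theorem~\ref{thmB}.

Here is the idea behind Theorem~\ref{thmC}. A bubble of width $\mu$ centred at $\xi$ gains an energy of order $\mu^2|\log\mu|$ from the linear term. It loses $\mu^2d(\xi)^{-2}$ because of the boundary and $(\mu h(\xi))^{4/3}$ because of the eigenspace. So it cannot go below $\frac14S^2$ unless $h(\xi)$ is as small as in \eqref{flat}. We first build a domain with no nontrivial solution of energy at most $\frac14S^2$, on which both eigenfunctions degenerate at one boundary point. A small deformation near this point creates a zero of $h$, and hence a solution below $\frac14S^2$. Shortly before the level $\frac14S^2$ is crossed, there is a solution just above it, and this solution survives all sufficiently small perturbations. The deformation also raises the order of degeneracy. This allows us to repeat it infinitely often and keep the limit smooth.

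\subsection{Further remarks}
Two ideas are taken from \cite{HLWW}. One is to centre the test bubble at a zero of an eigenfunction. The other is to test the equation with both the dilation mode and the eigenfunctions, within the scheme of Rey \cite{R}. No result of \cite{HLWW} is used. In Step 2 of Section 6 there, the centre of the bubble is chosen as a zero of an eigenfunction which itself depends on that centre. Such a choice is available if $h$ has a zero, but not in general.

The dual method was applied to the Brezis-Nirenberg equation by Ambrosetti and Struwe \cite{AS}, and compactness below $\frac14S^2$ is known \cite{SWW,AP}. Common zeros of two eigenfunctions were found by Gichev \cite{G} on closed manifolds with trivial first cohomology. The perforated domains of Section~\ref{sec5} follow Cioranescu and Murat \cite{CM}. Solutions which blow up as $\lambda\to\lambda_1^+$ were constructed by Iacopetti and Vaira \cite{IV}, whereas in Theorem~\ref{thmC} the parameter is fixed.

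We do not discuss $0<\lambda<\lambda_1$, for which see \cite{TYZ}. We do not know whether $m(\lambda)$ is attained on analytic domains when the multiplicity is at least five and $h$ has no zero.

\section{Preliminaries}
In each argument all open sets lie in a fixed ball, and functions are extended by zero. We use the bubbles
\[
U=U_{\mu,\xi}=\frac{\sqrt8\,\mu}{\mu^2+|x-\xi|^2},\qquad -\Delta U=U^3,\qquad L=|\log\mu|.
\]
They satisfy $\int_{\R^4}U^4=S^2$ and $\int_{\R^4}U^3=A\mu$ with $A>0$. As $\mu\to0$,
\[
\int_{\R^4} U^3|x-\xi|\lesssim\mu^2,\qquad \int_\Omega U^2\lesssim\mu^2L,\qquad \|U\|_{L^{4/3}(\Omega)}+\|U^2\|_{4/3}\lesssim\mu .
\]

A \emph{pair} $(\Omega,\lambda)$ consists of a bounded open set and a positive number. Its multiplicity is $\dim X$. Its \emph{gap} is $\lambda^+-\lambda$, where $\lambda^+$ is the first eigenvalue greater than $\lambda$. A \emph{low solution} is a nontrivial solution with $E(u)\le\frac14S^2$. Let $G$ be the Dirichlet Green operator of $\Omega$.

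We say that $(\Omega_j,\lambda^j)\to(\Omega,\lambda)$ if $\lambda^j\to\lambda$ and $G_jg\to Gg$ in $L^2$ for every $g\in L^2$. The latter holds for $C^1$-small deformations and for increasing unions. It also holds if $\Omega_j\supset\Omega$, $\Omega$ is smooth and $|\Omega_j\setminus\Omega|\to0$. The $G_j$ are uniformly bounded from $L^{4/3}$ to $H^1$, and their kernels are dominated by the Newton kernel. This has the following standard consequences.
\begin{itemize}
\item $G_j\to G$ in operator norm on $L^2$, so eigenvalues and spectral projections converge. We use $\|G-G'\|+|\lambda-\lambda'|$ as the distance between pairs.
\item Normalized eigenfunctions are uniformly bounded, so their gradients are $O(1/d)$.
\item If $f_j\rightharpoonup f$ in $L^{4/3}$, then $G_jf_j\to Gf$ in $L^2$. Hence weak limits of solutions are solutions.
\end{itemize}

Let $K$ be the inverse of $-\Delta-\lambda$ on $X^\perp$, with $K=0$ on $X$, and put
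\[
\Sigma=\{f\in L^{4/3}(\Omega)\mid \|f\|_{4/3}=1,\ f\perp X\},\qquad J(f)=\int fKf,\qquad M=\sup_\Sigma J .
\]
If $u\ne0$ solves \eqref{BN}, then $f_u=u^3/\|u\|_4^3$ belongs to $\Sigma$ and $J(f_u)=\|u\|_4^{-2}$. Thus $m(\lambda)\ge1/(4M^2)$. Expanding in eigenfunctions gives
\begin{equation}\label{upper}
J(f)\le\|\nabla Gf\|_2^2+\frac{\lambda\lambda^+}{\lambda^+-\lambda}\|Gf\|_2^2,\qquad \|\nabla Gf\|_2^2\le\frac1S\|f\|_{4/3}^2,
\end{equation}
where the second bound is Sobolev's inequality.

A sequence $f_j\in\Sigma_j$ is \emph{almost critical at level} $\ell>0$ if $\|K_jf_j-\ell f_j^{1/3}-e_j\|_4\to0$ for some $e_j\in X_j$. By Ekeland's principle and the Hahn-Banach theorem, maximizing sequences can be made almost critical by an $o(1)$ change in $L^{4/3}$.

\begin{lemma}\label{dual}
Let $(\Omega_j,\lambda^j)\to(\Omega,\lambda)$; the sequence may be constant.
\begin{enumerate}
\item[$(1)$] If $f_j$ is almost critical at level $\ell$ and $f_j\rightharpoonup f$, then $\ell^{-1/2}f^{1/3}$ solves \eqref{BN}, with energy $\|f\|_{4/3}^{4/3}/(4\ell^2)$.
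\item[$(2)$] Suppose that all the pairs have the multiplicity of the limit. For $f\in\Sigma$ with $J(f)>0$ there are $f_j\in\Sigma_j$ with $\liminf J_j(f_j)\ge J(f)$ and $\liminf\|G_jf_j\|_2\ge\|Gf\|_2$. In particular $\liminf M_j\ge M$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ The functions $v_j=K_jf_j-e_j$ are bounded in $L^4$ and satisfy $v_j=G_j(\lambda^jv_j+f_j)$. Along a subsequence they converge almost everywhere to $v=G(\lambda v+f)$. Then $f_j$ converges in measure, and $v=\ell f^{1/3}$.

$(2)$ By density we may take $f$ bounded. Since the multiplicities agree, $K_j\to K$ on $L^2$, and the projection of $f$ on $X_j$ tends to zero. Subtract this projection from $f\mathbf 1_{\Omega_j}$ and normalize.
\end{proof}

\section{The basic estimates and the existence theory}
\begin{proposition}\label{ground}
For every pair, $M\ge1/S$. If $M>1/S$, then $m(\lambda)=1/(4M^2)<\frac14S^2$ is attained. This is the case if $h$ has a zero in $\Omega$.
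\end{proposition}
\begin{proof}
If $M>1/S$, then by \eqref{upper} an almost critical maximizing sequence has a nonzero weak limit, and Lemma~\ref{dual} gives the solution.

Fix $\xi\in\Omega$, and let $f$ be $U^3|_\Omega$ minus its projection on $X$. By comparison, $U-C\mu\le GU^3\le U$ in $\Omega$. For $\lambda_i>\lambda$ we have $(\lambda_i-\lambda)^{-1}\ge\lambda_i^{-1}+\lambda\lambda_i^{-2}$. The finitely many remaining Fourier coefficients of $U^3$ are $O(\mu)$. Hence
\[
J(f)\ge\int_\Omega U^3GU^3+\lambda\|GU^3\|_2^2-C\mu^2\ge S^2+c\mu^2L-C\mu^2 .
\]
The projection is $O(\mu)$, so $\|f\|_{4/3}^2\le S^3+C\mu$ and $M\ge1/S$. If $h(\xi)=0$, then $h(x)\le C|x-\xi|$ and the projection is $O(\mu^2)$. In that case $\|f\|_{4/3}^2\le S^3+C\mu^2$, and $M>1/S$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thmA}:}
The first assertion is Proposition~\ref{ground}. An eigenfunction with eigenvalue above $\lambda_1$ changes sign, so it has a zero.

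Let $\dim X=2$, let $\Omega$ be simply connected, and suppose $h>0$. Then $e_1+ie_2=h\exp(i\theta)$ for a smooth real function $\theta$, and $h|\nabla\theta|\in L^2$. Test the equation of $e_2$ with $e_1\arctan\theta\in H_0^1(\Omega)$, test that of $e_1$ with $e_2\arctan\theta$, and subtract. We obtain $\int h^2|\nabla\theta|^2/(1+\theta^2)=0$. Thus $\theta$ is constant, although $e_1,e_2$ are independent.

The right side of \eqref{limit} equals $1/(4M^2)$. Every $f\in\Sigma$ is admissible for $\lambda'$ slightly above $\lambda$, and $J(f)$ is continuous in $\lambda'$. Hence $\limsup m(\lambda')\le1/(4M^2)$. If $m(\lambda')$ tends to a number below $\frac14S^2$ along a sequence, then by \eqref{upper} the corresponding solutions have a nonzero weak limit. That number is therefore at least $m(\lambda)$.
\hfill$\Box$

\begin{proposition}\label{blowup}
Let $\Omega$ be smooth and $\lambda$ an eigenvalue. Let $u_j\rightharpoonup0$ be nontrivial solutions with $\limsup E(u_j)<\frac12S^2$. Along a subsequence $E(u_j)\to\frac14S^2$, and there are $\mu_j\to0$ and $\xi_j\in\Omega$ with
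\begin{equation}\label{location}
d(\xi_j)^{-2}\lesssim|\log\mu_j|,\qquad h(\xi_j)\le\mu_j^{1/3}.
\end{equation}
\end{proposition}
\begin{proof}
We drop the index $j$. The energies are at least $1/(4M^2)$, and sign-changing entire solutions have energy at least $\frac12S^2$. Struwe's decomposition \cite{St} therefore gives, up to sign, $u=W+o(1)$ in $H_0^1$, with $W=GU^3$ and $\kappa=\mu/d(\xi)\to0$.

Let $e$ be the projection of $u$ on $X$, and $\beta=\|e\|_2\to0$. As in \cite{BC,R}, choose $(\mu,\xi)$ to minimize $\|\nabla(u-e-W)\|_2$. Then $\phi=u-e-W$ tends to zero and is orthogonal in $H_0^1$ to $\partial_\mu W$ and $\partial_\xi W$. The harmonic function $\vartheta=U-W$ satisfies
\[
0\le\vartheta\le\min\{U,C\mu/d(\xi)^2\},\qquad \mu\vartheta(\xi)\ge c\kappa^2 .
\]
Splitting integrals at $|x-\xi|=d(\xi)$, we find
\[
\|U^2\vartheta\|_{4/3}\lesssim\kappa^2,\qquad\int U^2\vartheta\lesssim\mu\kappa^2|\log\kappa|,\qquad\int U^2\vartheta^2\lesssim\kappa^4|\log\kappa| .
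\]
With $\omega=e+\phi-\vartheta$, the equation reads
\begin{equation}\label{phi}
(-\Delta-\lambda-3U^2)\phi=\lambda W+3U^2(e-\vartheta)+3U\omega^2+\omega^3 .
\end{equation}

We claim that $\|\nabla\phi\|_2\lesssim\rho:=\mu+\kappa^2+\beta^3$. The right side of \eqref{phi} is $O(\rho)+o(\|\nabla\phi\|_2)$ in $L^{4/3}$, and the projection of $\phi$ on $X$ is $O(\mu)$. Suppose the claim fails, and put $\bar\phi=\phi/\|\nabla\phi\|_2$. Its weak limit lies in $X\cap X^\perp$, so it is zero. The weak limit of $\mu\bar\phi(\xi+\mu\,\cdot)$ is zero by the orthogonality conditions and the nondegeneracy of $U$ \cite{BE,R}. Testing \eqref{phi} with $\bar\phi$ then gives $1=o(1)$.

Let $\Phi=\mu\partial_\mu U$ and $Z=\mu\partial_\mu W$. We have $|\Phi|\le U$, $|Z-\Phi|\le\vartheta$, $\int U^2\Phi\phi=0$ and $3\int_{\R^4}U^2\Phi=A\mu$. Testing \eqref{phi} with $Z$ gives
\[
\Big|\int_\Omega U^2\Phi(\vartheta-e)\Big|\lesssim\mu^2L+\mu\rho+\int U^2(\vartheta^2+e^2+\phi^2)+\int U(|e|^3+|\phi|^3).
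\]
On the left, use the mean value property for $\vartheta$ and the Lipschitz continuity of $e$. The resulting errors are $O(\kappa^4+\beta\mu^2)$, so
\begin{equation}\label{test1}
A\mu\big(\vartheta(\xi)-e(\xi)\big)=O(\mu^2L)+o(\kappa^2+\beta^4).
\end{equation}
For a normalized $w\in X$, expanding the identity $\int u^3w=0$ gives
\begin{equation}\label{test2}
A\mu w(\xi)+\int e^3w=O\big(\mu^2L+(\mu+\beta^2)\rho+\rho^3+\mu\kappa^2|\log\kappa|\big).
\end{equation}
Choose $w$ with $e=\beta w$, multiply \eqref{test2} by $\beta$, and add \eqref{test1}. This yields
\[
A\mu\vartheta(\xi)+\int e^4=O(\mu^2L)+o(\kappa^2+\beta^4).
\]
Hence $\kappa^2+\beta^4\lesssim\mu^2L$, which contains the first part of \eqref{location}. Now \eqref{test2} gives $\mu h(\xi)\lesssim\beta^3+\mu^2L\lesssim\mu^{3/2}L^{3/4}$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thmB}:}
If $m(\lambda)$ is not attained, a minimizing sequence tends weakly to zero, and $h>0$ in $\Omega$ by Theorem~\ref{thmA}. Proposition~\ref{blowup} gives $m(\lambda)=\frac14S^2$ and \eqref{flat}.

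For $\lambda=\lambda_1$, Hopf's lemma gives $h\ge cd$. If $\partial\Omega$ is analytic, $h^2$ extends analytically across it \cite{MN}. If moreover $h>0$ in $\Omega$, the \L ojasiewicz inequality \cite{BM} gives $h\ge cd^{\,C}$. Both bounds exclude \eqref{flat}, and \eqref{CW} supplies the hypothesis $m(\lambda)<\frac12S^2$.
\hfill$\Box$

\section{The behaviour of low solutions on varying domains}
For low solutions, a version of Proposition~\ref{blowup} holds without any regularity of the domains.

\begin{lemma}\label{conc}
Let $(\Omega_j,\lambda^j)$ be pairs with $\lambda^j$ bounded and gaps bounded below. Let $u_j$ be low solutions with $u_j\to0$ in $L^2$. Then there are $\mu=\mu_j\to0$ and bounded $\xi=\xi_j$ such that
\begin{gather}
\|U\|_{L^4(\R^4\setminus\Omega_j)}\lesssim\mu L^{1/2},\label{c1}\\
\Big|\int U^3e\Big|\lesssim\mu^{3/2}L^{3/4}\|e\|_\infty\quad\text{for all }e\in X_j.\label{c2}
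\end{gather}
\end{lemma}
\begin{proof}
Put $z=Gu^3$, $\delta=\|z\|_2\to0$ and $I=\|u\|_4^4\le S^2$. By \eqref{upper}, $I\lesssim I^{3/2}$ and
\[
I-C\delta^2\le\|\nabla z\|_2^2\le I^{3/2}/S\le I .
\]
So both $I$ and $\|\nabla z\|_2^2=\int u^3z$ equal $S^2+O(\delta^2)$, and $\|z\|_4^4\le S^2$. Integrate the inequality
\[
3u^4+z^4-4u^3z=(u-z)^2(3u^2+2uz+z^2)\ge\tfrac12(u-z)^2(u^2+z^2).
\]
This gives $\|z\|_4^4=S^2+O(\delta^2)$ and
\[
\|u-z\|_4^4\le2\int(u-z)^2(u^2+z^2)\lesssim\delta^2 .
\]
The Bianchi-Egnell inequality \cite{BE} states that $\|\nabla z\|_2^2-S\|z\|_4^2\ge c\inf_{t,\mu,\xi}\|\nabla(z-tU_{\mu,\xi})\|_2^2$ on $\R^4$. Up to sign, it yields $\|z-U\|_{L^4(\R^4)}\lesssim\delta$. Since $z$ has bounded support and tends to zero in $L^2$, the centre $\xi$ is bounded and $\mu\to0$.

By H\"older's inequality on $\Omega_j$,
\begin{align*}
\|u^3-U^3\|_{6/5}&\lesssim\delta\big(\|u\|_3+\|z\|_3+\|z\|_{24/7}^2+\|U\|_{24/7}^2\big)=o(\delta),\\
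\|u^3-U^3\|_1&\lesssim\delta\big(\|u\|_2+\|z\|_2+\|z\|_{8/3}^2+\|U\|_{8/3}^2\big)\lesssim\delta(\delta^{1/2}+\mu).
\end{align*}
The operator $G$ is uniformly bounded from $L^{6/5}$ to $L^2$, and $0\le GU^3\le U$. So the first line gives $\delta\lesssim\mu L^{1/2}+o(\delta)$. Now \eqref{c1} follows because $z=0$ outside $\Omega_j$, and \eqref{c2} follows from the second line because $u^3\perp X_j$.
\end{proof}

\begin{definition}
A family of pairs is \emph{tame} if, for one constant $C$, every member satisfies
\[
|B_r(x)\setminus\Omega|\ge r^4/C\quad(x\notin\Omega,\ 0<r\le1),\qquad h\ge\exp(-Cd^{-3/2})\quad\text{in }\Omega .
\]
\end{definition}

\begin{corollary}\label{stable}
In a tame sequence with $\lambda^j$ bounded and gaps bounded below, low solutions cannot tend to zero in $L^2$. Hence, if such a sequence converges to a pair without low solutions, its members eventually have no low solution.
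\end{corollary}
\begin{proof}
Suppose the contrary, apply Lemma~\ref{conc}, and put $r=\max\{d(\xi),\mu\}$. If $r\le1$, the left side of \eqref{c1} is at least $c\mu/r$. So $d(\xi)\gtrsim L^{-1/2}$ in every case. Normalized eigenfunctions satisfy $|e(x)-e(\xi)|\lesssim|x-\xi|/d(\xi)$, and \eqref{c2} gives $h(\xi)\le\mu^{1/3}$. Then $L/3\le Cd(\xi)^{-3/2}\lesssim L^{3/4}$, which is impossible.
\end{proof}

The next result produces solutions just above the level of one bubble.

\begin{proposition}\label{transition}
Let $\mathcal Z$ be a connected set of pairs of multiplicity $n$. Assume that each member with $h>0$ in $\Omega$ has a tame neighbourhood in $\mathcal Z$. Assume also that some members have a low solution and some do not. For every $\ve>0$ there is a member without low solutions such that all sufficiently close pairs of multiplicity $n$, in $\mathcal Z$ or not, satisfy
\begin{equation}\label{persist}
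m(\lambda)<\tfrac14S^2+\ve,\qquad \|u\|_2<\ve\ \text{ for every low solution }u .
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal Z'$ be the set of members without low solutions. By Proposition~\ref{ground} they have $M=1/S$ and $h>0$. By Corollary~\ref{stable}, $\mathcal Z'$ is open in $\mathcal Z$. Connectedness gives a member $z_*\in\overline{\mathcal Z'}\setminus\mathcal Z'$. It has a low solution, and it has $M=1/S$ by Lemma~\ref{dual}. So its function $h$ is positive, and $z_*$ is tame. By Corollary~\ref{stable}, weak limits of its low solutions are nonzero. Hence there is $\delta_0>0$ with $\|Gf_u\|_2>2\delta_0$ for every low solution $u$ of $z_*$.

Let $z_j\to z_*$ be arbitrary pairs of multiplicity $n$. We claim that $\limsup m_j\le\frac14S^2$. By Proposition~\ref{ground} we may assume $M_j=1/S$. Lemma~\ref{dual}$(2)$ gives
\[
\ell_j:=\sup\{J_j(f)\mid f\in\Sigma_j,\ \|G_jf\|_2\ge\delta_0\}\to1/S .
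\]
On the boundary $\|G_jf\|_2=\delta_0$, however, $J_j\le1/S-c$ for large $j$. Otherwise Ekeland's principle on $\Sigma_j$ would give an almost critical sequence at level $1/S$ whose weak limit $f$ has $\|Gf\|_2=\delta_0$. This limit gives a low solution $u$ of $z_*$. Its energy is exactly $\frac14S^2$, so $\|f\|_{4/3}=1$ and $f=f_u$, contrary to the choice of $\delta_0$.

For fixed large $j$, Ekeland's principle on $\{\|G_jf\|_2\ge\delta_0\}$ therefore gives an almost critical sequence at level $\ell_j$. Its weak limit is nonzero, so $m_j\le1/(4\ell_j^2)$. This proves the claim.

Thus the first inequality in \eqref{persist} holds on an open neighbourhood of $z_*$. Choose a member of $\mathcal Z'$ in it. Near this member the second inequality holds too, because any weak limit of low solutions must vanish.
\end{proof}

\section{The construction of domains without low solutions}\label{sec5}
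\subsection{A perforated ball}
\begin{lemma}\label{well}
There is a domain $\mathcal D$, equal to a ball $B_R$ minus finitely many disjoint closed balls inside it, such that $(\mathcal D,\lambda_1)$ has no low solution. It is invariant under reflections and permutations of the coordinates.
\end{lemma}
\begin{proof}
Take $B_R$ and $V$ from Lemma~\ref{sphere}. For each $x_i\in\ve\mathbb Z^4$ with $|x_i|\le R-4\ve$, remove the closed ball with centre $x_i$ and radius $a_i$, where $4\pi^2a_i^2=\ve^4V(x_i)$. Call the result $\mathcal D_\ve$.

\smallskip
{\bf Step 1.} We identify the limit, following \cite{CM}.

Let $\chi$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put $\zeta_i=a_i^2|x-x_i|^{-2}\chi(|x-x_i|/\ve)$ and $w_\ve=1-\sum\zeta_i$ in $\mathcal D_\ve$. Then $w_\ve$ vanishes on the boundaries of the holes, and $w_\ve\rightharpoonup1$ in $H^1(B_R)$. In $\mathcal D_\ve$ the function $-\Delta w_\ve$ is uniformly bounded, with integral $4\pi^2a_i^2$ over the $i$th cell. So it tends weakly to $V$.

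Testing with $w_\ve\varphi$, $\varphi\in C_c^\infty(B_R)$, shows that $G_\ve g\to(-\Delta+V)^{-1}g$. The consequences listed in Section 2 hold for this limit as well. Thus $\lambda_1(\mathcal D_\ve)\to25$, the gaps are bounded below, and the first eigenfunctions $e_\ve$ converge in $L^2$ to a positive continuous function. By Lemma~\ref{sphere}, any low solutions tend to zero in $L^2$.

\smallskip
{\bf Step 2.} We bound $e_\ve$ from below.

Let $b=\exp(-N|x|^2)-\exp(-NR^2)$, and let $b_i$ be its maximum on $\overline B_{\ve/2}(x_i)$. For fixed $N$ and small $\ve$ we have $b_i\le2b$ on that ball. The function $\underline e=b-\sum b_i\zeta_i$ is nonpositive on $\partial\mathcal D_\ve$. It satisfies $-\Delta\underline e\le-\Delta b+C_0b$, with $C_0$ independent of $N$. For a large fixed $N$, the right side is at most $C\mathbf 1_{B_{R/2}}$. Hence $\underline e\le CG_\ve\mathbf 1_{B_{R/2}}$.

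For small $c>0$, the set $Y=B_{R/2}\cap\{e_\ve<c\}$ has measure $o(1)$. By $W^{2,p}$ estimates, $G_{B_R}\mathbf 1_Y\le o(1)b$. Therefore
\[
e_\ve\gtrsim G_\ve\mathbf 1_{B_{R/2}}-G_{B_R}\mathbf 1_Y\ge c\,\underline e-o(1)b .
\]
Outside the balls $B_{2a_i}(x_i)$ we have $\underline e\ge b/2$. Applying the minimum principle in the remaining annuli, we obtain
\begin{equation}\label{lowere}
e_\ve(x)\ge c\,b(x)\min\Big\{1,\ \min_i\frac{|x-x_i|-a_i}{a_i}\Big\}.
\end{equation}

{\bf Step 3.} We exclude low solutions for small $\ve$.

Otherwise Lemma~\ref{conc} applies along a sequence, and \eqref{c1} gives
\begin{equation}\label{volume}
|B_r(\xi)\setminus\mathcal D_\ve|\lesssim L^2r^8\quad\text{for }r\ge\mu .
\end{equation}
It follows that $R-|\xi|\gtrsim L^{-1/2}$, so $b\gtrsim L^{-1/2}$ on $B_\mu(\xi)$.

Dilate each hole about its centre by the factor $1+\mu^{1/4}$. No dilated hole with $a_i>\mu$ meets $B_\mu(\xi)$. Indeed, with $r=\max\{\mu,\mu^{1/4}a_i\}$, the hole would contain a ball of radius $r$ inside $B_{4r}(\xi)$, against \eqref{volume}. The dilated holes with $a_i\le\mu$ which meet $B_\mu(\xi)$ have total volume at most $16|B_{4\mu}(\xi)\setminus\mathcal D_\ve|=o(\mu^4)$. By \eqref{lowere}, $e_\ve\gtrsim\mu^{1/4}L^{-1/2}$ on at least half of $B_\mu(\xi)$. Thus $\int U^3e_\ve\gtrsim\mu^{5/4}L^{-1/2}$, which contradicts \eqref{c2}.
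\end{proof}

\subsection{A ring}
Let $\n_1,\dots,\n_4$ be the coordinate vectors. From now on, \emph{symmetric} means invariant under the reflections of $x_1$, $x_2$, $x_3$ and under the exchange of $x_2$ and $x_3$. For a symmetric domain we put
\[
\Omega^+=\Omega\cap\{x_1>0\},\qquad\Gamma=\Omega\cap\{x_1=0\}.
\]
Whenever we attach a tube, we smooth the junction symmetrically, by adding a collar at the scale of the tube's radius.

Take $\mathcal D-10R\n_4$ and its rotations by $\pm2\pi/3$ in the $(x_1,x_4)$-plane. We call these three sets the \emph{wells}. Join their outer spheres by tubes of radius $w$ along the sides of the triangle of centres, and call the result $\mathcal R_w$.

As $w\to0$, $\mathcal R_w$ converges to the union of the wells. Its first three eigenvalues tend to $\lambda_1(\mathcal D)$, and the fourth stays away from them. The symmetries act on the span of the first three eigenfunctions as they do in the limit, that is, by permuting the wells. Hence $\lambda_1<\lambda_2=\lambda_3<\lambda_4$ for small $w$.

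The eigenspace of $\lambda_2$ has an orthonormal basis $e,\psi$, with $e$ odd in $x_1$ and $\psi$ symmetric. Since $e$ is the lowest odd eigenfunction, we may take $e>0$ in $\mathcal R_w^+$. The function $\psi$ is a multiple of $e'-e''$, where $e',e''$ are the rotations of $e$, and $e+e'+e''=0$. So $\psi$ is a nonzero multiple of $e'$ on $\Gamma$. The mirror of $e'$ does not meet $\overline\Gamma$, and Hopf's lemma gives $|\psi|\ge c_wd$ on $\Gamma$. We fix the sign so that the limit of $\psi$ is positive in the lowest well and negative in the other two.

Each $x\in\mathcal R_w$ is at distance at least $c$ from one of the three mirrors. On that side of the mirror, a Harnack chain of at most $C/d(x)$ balls joins $x$ to a fixed point of a well. Hence $h\ge\exp(-C/d)$, and the family is tame. By Lemma~\ref{well} and Corollary~\ref{stable}, $(\mathcal R_w,\lambda_2)$ has no low solution for small $w$. We fix such a ring $\mathcal R$.

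Every symmetric domain close to $\mathcal R$ has normalized eigenfunctions $e,\psi$ close to those of $\mathcal R$. Their eigenvalues $\lambda_o,\lambda_s$ are $\lambda_2,\lambda_3$ in some order, and each is simple in its symmetry class. We call such a domain \emph{admissible} if it is smooth and connected, $\Omega^+$ is connected, and $\lambda_o=\lambda_s$. It is then always paired with this double eigenvalue. Since $e>0$ in $\Omega^+$, the zeros of $h$ in $\Omega$ are the zeros of $\psi$ on $\Gamma$. We need two further observations.

First, the lower bound for $h$ required for tameness follows from
\begin{equation}\label{criterion}
e\ge\min\{1,x_1\}^C\exp(-Cd^{-3/2})\ \text{ in }\Omega^+,\qquad|\psi|\ge\exp(-Cd^{-3/2})\ \text{ on }\Gamma .
\end{equation}
Indeed, where $|x_1|\le\exp(-C'd^{-3/2})$ with $C'$ large, use the second bound and $|\nabla\psi|\lesssim1/d$. Elsewhere use the first. For uniformly smooth domains, the first bound follows from Harnack chains of logarithmic length.

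Second, suppose $\nabla\psi\ne0$ at a point $p_0\ne0$ of $\partial\Omega$ on the $x_4$-axis. We have $\nabla e(p_0)=0$. Let $\Omega^\tau$ be the image of $\Omega$ under the flow of a symmetric outward field $\mathbf v$ supported close to $p_0$. Hadamard's formula gives, after scaling $\mathbf v$,
\begin{equation}\label{hadamard}
\frac{d}{d\tau}(\lambda_o-\lambda_s)\Big|_{\tau=0}=\int_{\partial\Omega}\big(|\nabla\psi|^2-|\nabla e|^2\big)\,\mathbf v\cdot\nu=1 .
\end{equation}
We shall use $\tau$ to keep the eigenvalue double.

\subsection{A degenerate boundary point}
If $\Omega$ coincides with $\{x_4>0\}$ near the origin, odd reflection gives $\psi=x_4q$ there, with $q$ smooth and even in each variable. Points of $\Gamma$ are written $(0,y,t)$ with $y\in\R^2$.

\begin{definition}
An admissible domain has \emph{order} $k\ge2$ if it coincides with $\{x_4>0\}$ near $0$, if $\psi\ne0$ on $\Gamma$ and $\nabla\psi\ne0$ on $(\overline\Gamma\cap\partial\Omega)\setminus\{0\}$, and if
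\[
\partial_2^2q(0)>0,\qquad q(0,0,t)=at^{2k}+O(t^{2k+2})\quad\text{with }a>0 .
\]
\end{definition}

\begin{proposition}\label{start}
There is a domain of order $2$ without low solutions.
\end{proposition}
\begin{proof}
We put a small chamber at the origin and connect it to $\mathcal R$ by ten thin tubes.

\smallskip
{\bf Step 1.} We choose the profile of $\psi$ in the chamber.

Let $F_1=\{\pm\n_2,\pm\n_3\}$, $F_2=\{\pm2\n_1\}$, $F_3=3F_1$ and $F=F_1\cup F_2\cup F_3$. On $\R^4_+=\{x_4>0\}$ put
\[
P_i(x)=\frac1{|F_i|}\sum_{p\in F_i}\frac{x_4}{|x-p|^4},\qquad\Psi=\alpha_1P_1-P_2+\alpha_3P_3,\qquad\alpha_1=\frac5{512},\quad\alpha_3=\frac{2187}{512}.
\]
Let $\theta(s)=\alpha_1(s+1)^{-2}-(s+4)^{-2}+\alpha_3(s+9)^{-2}$. The numbers $\alpha_1,\alpha_3$ are the unique solution of $\theta(0)=\theta'(0)=0$. In the variable $v=1/(s+4)$, the function
\[
(s+4)^2\theta(s)=\alpha_1(1-3v)^{-2}+\alpha_3(1+5v)^{-2}-1
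\]
has positive second derivative. So $\theta''(0)>0$, and $\theta>0$ on $(0,\infty)$.

By convexity, $\Psi/x_4\ge\theta(|x|^2)$ on $\{x_1=0\}$, with equality on the $x_4$-axis. Near $0$ the difference is at least $c|y|^2$. Also $\Psi/x_4$ is positive on small closed hemispheres about the points of $F_1\cup F_3$. Since $\alpha_1+\alpha_3>1$, it is positive on large closed hemispheres about $0$.

\smallskip
{\bf Step 2.} We define the domains.

For $p\in F$ choose a smooth arc $\gamma_p$ in the half-plane $\R_+p+\R\n_4$, from $0$ to a point $y_p$ on the outer sphere of a well. It starts as $t\mapsto-t\n_4+t^2p$ and ends with a normal segment. Apart from its endpoints it avoids $\overline{\mathcal R}$, the $x_4$-axis and the other arcs. The whole configuration is symmetric. The arcs with $p\in F_1\cup F_3$ end on the lowest well, and those with $p\in F_2$ end on the other two. The arcs can be fixed before the radius of the ring's tubes. We may therefore assume $\psi\ge cd$ in $\mathcal R$ near $y_p$ for $p\in F_1\cup F_3$, and $\psi\le-cd$ near $y_p$ for $p\in F_2$.

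Let $\mathcal C\subset\R^4_+$ be a smooth bounded symmetric convex domain containing the upper unit half-ball. With a new parameter $w\to0$, put $\ell=w^{5/4}$ and $r_2=w^{3/2}$. Using a fixed cutoff, move the start of $\gamma_p$ to $-t\n_4+(t^2+\ell)p$. The arcs are now at mutual distance at least $c\ell$. Let $\Omega$ be the union of $\mathcal R^\tau$, the chamber $w\mathcal C$, and the tubes of radius $r_i$ about the arcs with $p\in F_i$. The free parameters are
\[
r_1,r_3\in[r_2/N,Nr_2],\qquad|\tau|\le\tau_w ,
\]
where $N$ will be fixed below.

By \eqref{hadamard}, we can let $\tau_w\to0$ so slowly that $\lambda_o-\lambda_s$ has the sign of $\tau$ at $\tau=\pm\tau_w$, for all $r_1,r_3$. The domains converge to $\mathcal R$ uniformly in the parameters. Away from the points $y_p$, the eigenfunctions converge in $C^1$ up to the boundary of the ring.

\smallskip
{\bf Step 3.} We describe $\psi$ in the chamber.

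Let $\mathcal N$ be the union of the chamber, the ten tubes and the sets $\mathcal R\cap B_\rho(y_p)$, for a small fixed $\rho$. It has small measure. So the maximum principle holds for $\Delta+\lambda_s$ on its subdomains, and a solution there is bounded by twice the supremum of its absolute boundary values.

In $\mathcal N$ write $\psi=H_1-H_2+H_3$. Here $H_i>0$ solves $(\Delta+\lambda_s)H_i=0$, equals $|\psi|$ on the caps $\mathcal R\cap\partial B_\rho(y_p)$ with $p\in F_i$, and vanishes on the rest of $\partial\mathcal N$. Put $A_i=H_i(\ell\n_4)/P_i(\n_4)$. We claim that, uniformly in the parameters,
\begin{gather}
H_i(\ell x)/A_i\to P_i(x)\quad\text{in }C^\infty_{loc}(\overline{\R^4_+}\setminus F),\label{poisson}\\
\exp(-C/r_i)\le A_i\le\exp(-c/r_i),\label{amplitude}
\end{gather}
where $c,C$ do not depend on $N$ once $w$ is small.

The Harnack and Carleson estimates and odd reflection give compactness in \eqref{poisson}. Any limit is positive and harmonic in $\R^4_+$, and vanishes on $\partial\R^4_+\setminus F$. It therefore has the form $c_0x_4+\sum_pc_px_4|x-p|^{-4}$. The maximum principle in $w\mathcal C\setminus B_{4\ell}$ shows that it is bounded at infinity, so $c_0=0$. For $p\notin F_i$, apply the maximum principle in the part of $\mathcal N$ cut off by the hemisphere of radius $\ell/2$ about $\ell p$. The limit is then bounded near $p$, so $c_p=0$. Symmetry and the normalization give \eqref{poisson}.

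The lower bound in \eqref{amplitude} follows from a Harnack chain along a tube of the $i$th family. For the upper bound, cut these tubes at arc length $t$ from the ring. Let $T(t)$ be the supremum of $H_i$ on the part of $\mathcal N$ containing the chamber. Extended by zero, $H_i$ is a subsolution. A tube fills a fraction $O(D^{-3})$ of a ball of radius $Dr_i/2$. The mean value inequality and the maximum principle thus give $T(t+Dr_i)\le CD^{-3}T(t)\le\frac12T(t)$ for a large fixed $D$. Iteration proves \eqref{amplitude}.

\smallskip
{\bf Step 4.} We fix the parameters.

By \eqref{poisson} and Step 1, the two linear conditions $q(0)=\partial_4^2q(0)=0$ are equivalent to
\[
A_1/A_2=\alpha_1+o(1),\qquad A_3/A_2=\alpha_3+o(1),
\]
where the right sides are continuous functions of the parameters. Fix $N>C/c$. For $i=1,3$, \eqref{amplitude} shows that $A_i/A_2\to0$ when $r_i=r_2/N$, and $A_i/A_2\to\infty$ when $r_i=Nr_2$. The Poincar\'e-Miranda theorem gives $(r_1,r_3,\tau)$ at which both conditions hold and $\lambda_o=\lambda_s$.

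For this choice, $\psi(\ell x)/A_2\to\Psi(x)$ in the sense of \eqref{poisson}. Evenness, the two exact conditions and Step 1 give
\[
\psi(0,\ell y,\ell t)\ge cA_2\,t\,(|y|^2+t^4)\quad\text{for small }|y|,\ t>0.
\]
On compact subsets of $\{x_1=0,\ x_4\ge0\}\setminus(F\cup\{0\})$, and on the hemispheres of Step 1, we have $\psi(\ell x)\ge cA_2x_4$. By the maximum principle, $\psi>0$ in the chamber outside the large hemisphere. Likewise $\psi>0$ in each part of $\mathcal N$ cut off by one of the small hemispheres. The tubes of the second family do not meet $\Gamma$. On the part of $\Gamma$ in the ring away from the $y_p$, the $C^1$ convergence gives $|\psi|\ge cd$. With Hopf's lemma, this shows that $\Omega$ has order $2$.

Finally, these domains form a tame family. The volume condition holds since the tubes are thin compared with their mutual distances. In the chamber and the ten tubes we have $d\lesssim w$. The Harnack chains for $e$ in $\Omega^+$, and for $\psi$ in the regions of positivity just found, have length $O(w^{-3/2}+|\log d|)=O(d^{-3/2})$ there. In the ring they have length $O(1+|\log d|)$. For $e$ one adds $O(|\log x_1|)$ balls near $\Gamma$. Together with $A_2\ge\exp(-Cw^{-3/2})$ and the bounds above, this proves \eqref{criterion}. By Corollary~\ref{stable}, there is no low solution for small $w$.
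\end{proof}

\section{The refinement at the boundary and the nonexistence of least energy solutions}
\begin{proposition}\label{step}
Let $\Omega$ have order $k\ge2$ and no low solution. There is a family $\mathcal Z$ of admissible domains which satisfies the assumptions of Proposition~\ref{transition}, and whose members with $h>0$ have order $k+1$. All members are images of $\Omega$ under smooth diffeomorphisms of $\R^4$, which can be taken arbitrarily close to the identity in $C^{2k-2}$.
\end{proposition}
\begin{proof}
Write $x=(x',x_4)$. The cubic Taylor term of $\psi$ at $0$ is harmonic, so
\[
q=Q(x')+O(|x|^4),\qquad Q=\alpha(x_2^2+x_3^2-2x_1^2),\quad\alpha>0 .
\]

{\bf Step 1.} We choose boundary data.

Let $\mathcal G$ be the space of symmetric functions in $C_c^\infty(\{Q<0\})$. The Poisson integral of $g\in\mathcal G$ at $t\n_4$ equals $t\,\theta_g(t^2)$, where
\[
\theta_g(s)=\frac1{\pi^2}\int_{\R^3}\frac{g(p)\,dp}{(|p|^2+s)^2}.
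\]
As functions of $v=1/(1+s)$, the products $(1+s)^2\theta_g$ are dense in $C^{k+2}([0,1])$. Indeed, let $g$ concentrate at $\pm\sqrt\kappa\,\n_1$. This shows that their closure contains $(1+(\kappa-1)v)^{-2}$ for every $\kappa>0$. Differentiating at $\kappa=1$ gives all monomials.

A dense subspace remains dense after imposing finitely many continuous linear conditions. We can thus approximate, with the same Taylor coefficients at $s=0$ up to order $k+1$, the two functions
\[
-\frac{as^k}{(1+s)^{k+2}}\qquad\text{and}\qquad-\frac{as^k}{(1+s)^{k+2}}+N\,\frac{s^{k+1}(1-2s)}{(1+s)^{k+4}},
\]
where $N$ is large. This gives $g_0,g_1\in\mathcal G$. Put $g_\sigma=(1-\sigma)g_0+\sigma g_1$ and $\Theta_\sigma(s)=as^k+\theta_{g_\sigma}(s)$ for $0\le\sigma\le1$. If the approximation is close enough,
\begin{equation}\label{Theta}
\Theta_\sigma(s)=c_\sigma s^{k+1}+O(s^{k+2}),\quad c_\sigma>0;\qquad\Theta_0>0\text{ on }(0,\infty);\qquad\Theta_1(1)<0 .
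\end{equation}
Choose also $g^{(n)}\in\mathcal G$ with $\theta_{g^{(n)}}=s^n+O(s^{k+1})$, for $0\le n\le k$.

For small $r>0$, $\sigma\in[0,1]$ and $b=(b_0,\dots,b_{k+1})$ in the closed unit ball, set
\[
g=g_\sigma+\sum_{n=0}^kb_ng^{(n)},\qquad\eta(x')=-r^{2k-1}\frac gQ\Big(\frac{x'}r\Big),\qquad\tau=r^{2k+1}b_{k+1}.
\]
Take $\Omega^\tau$ as in \eqref{hadamard}, and replace $\{x_4>0\}$ by $\{x_4>\eta(x')\}$ near the origin. We mark the new domain and the objects attached to it by a hat. The deformation is $O(r)$ in $C^{2k-2}$. All estimates below are uniform in $(\sigma,b)$.

\smallskip
{\bf Step 2.} We estimate the change of the eigenvalues and of $\psi$.

Let $\psi^\tau$ and $\lambda_s^\tau$ belong to $\Omega^\tau$, and extend $\psi^\tau$ oddly near $0$. There $\psi^\tau=\psi+O(\tau)$ in every $C^n$ norm. With a cutoff $\chi$ equal to one near $0$, the function
\[
\tilde\psi=\psi^\tau-\psi^\tau(x',\eta(x'))\chi(x_4/r)
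\]
belongs to $H_0^1(\hat\Omega)$. The correction lives at scale $r$ and has size $O(r^{2k+1})$. Thus $f=(\Delta+\lambda_s^\tau)\tilde\psi$ is $O(r^{2k-1})$ and is supported in $B_{Cr}$. It follows that
\[
\|f\|_1\lesssim r^{2k+3},\qquad\|f\|_2+\|\hat G|f|\|_\infty\lesssim r^{2k+1}.
\]
Testing with $\hat\psi$ gives $\hat\lambda_s-\lambda_s^\tau=O(r^{2k+3})$. Simplicity in the symmetric class gives $\|\hat\psi-\tilde\psi\|_2\lesssim r^{2k+1}$. We also have $\hat\psi-\tilde\psi=\hat\lambda_s\hat G(\hat\psi-\tilde\psi)+O(r^{2k+1})$ in $L^\infty$. Iterating this identity twice gives the same bound in $L^\infty$. Hence
\begin{equation}\label{sup}
|\hat\psi-\psi|\lesssim r^{2k+1}\quad\text{in a fixed neighbourhood of }0 .
\end{equation}
For the odd eigenfunction, which is $O(|x_1x_4|)$, the correction has size $O(r^{2k})$. The same test gives $\hat\lambda_o-\lambda_o^\tau=O(r^{2k+2})$. By \eqref{hadamard},
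\begin{equation}\label{split}
r^{-2k-1}(\hat\lambda_o-\hat\lambda_s)\to b_{k+1}.
\end{equation}

A point $x\in\Gamma$ near $0$ is at distance at least $c(|x|+r)$ from the deformed part of the boundary. Odd reflection, interior estimates and \eqref{sup} therefore give
\begin{equation}\label{derivatives}
|\nabla^n(\hat q-q)(x)|\le C_n\,r^{2k+1}(|x|+r)^{-n-1}\quad\text{for such }x.
\end{equation}
The functions $r^{-2k-1}(\hat\psi-\psi)(rx)$ are bounded, and their Laplacians are $O(r^2)$. They equal $g+o(1)$ on the rescaled boundaries, which converge smoothly to $\{x_4=0\}$. So they converge to the unique bounded harmonic extension of $g$. Along the axis this gives
\begin{equation}\label{axis}
r^{-2k}\hat q(0,0,rt)\to at^{2k}+\theta_g(t^2)\quad\text{in }C^\infty_{loc}(\R).
\end{equation}

{\bf Step 3.} We define $\mathcal Z$ and check its properties.

Let $\mathcal F_r(\sigma,b)\in\R^{k+2}$ consist of the Taylor coefficients of $1,t^2,\dots,t^{2k}$ on the left of \eqref{axis}, followed by the left side of \eqref{split}. This map is continuous, and $\mathcal F_r(\sigma,b)\to b$ uniformly. For small $r$ it has no zero with $|b|=1$, and it has degree one in $b$. By the Leray-Schauder continuation principle \cite{LS}, its zero set contains a connected set meeting both $\sigma=0$ and $\sigma=1$. Let $\mathcal Z$ be the corresponding family of domains. They are admissible, and on this family $b\to0$ uniformly as $r\to0$.

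By \eqref{derivatives} with $n=2$ and evenness in $y$,
\begin{equation}\label{offaxis}
\hat q(0,y,t)\ge\hat q(0,0,t)+c|y|^2
\end{equation}
in a fixed neighbourhood of $0$. On the rest of $\hat\Gamma$ we have $|\hat\psi|\ge c\hat d$, by $C^1$ convergence. Next, \eqref{Theta}, \eqref{axis} and $\mathcal F_r=0$ give $t_0>0$, and \eqref{derivatives} with $n=0$ gives $T$, both independent of $r$, such that
\[
\hat q(0,0,t)\ge cr^{-2}t^{2k+2}\quad(0\le t\le t_0r),\qquad\hat q(0,0,t)\ge\tfrac a2t^{2k}\quad(Tr\le t\le c).
\]
So a member has $h>0$ exactly when $\hat q(0,0,t)>0$ on the compact interval $[t_0r,Tr]$. It then has order $k+1$. All nearby members satisfy $|\hat\psi|\ge c\hat d^{\,2k+3}$ on $\hat\Gamma$ with a common $c$, and so form a tame family by \eqref{criterion}.

For a member with $\sigma=1$, we have $\hat q(0,0,r)<0$ by \eqref{Theta} and \eqref{axis}. So $h$ has a zero, and Proposition~\ref{ground} gives a low solution. For members with $\sigma=0$, the same formulas give $|\hat\psi|\ge c\hat d^{\,2k+3}$ on $\hat\Gamma$ with $c$ independent of $r$. These members form a tame family which converges to $\Omega$ as $r\to0$. By Corollary~\ref{stable}, they have no low solution for small $r$.
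\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thmC}:}
We treat the two examples in turn.

\smallskip
{\bf Step 1.} The smooth domain.

Let $\Omega_2$ be given by Proposition~\ref{start}. Suppose that $\Omega_k$ has order $k$ and no low solution. Propositions~\ref{step} and \ref{transition} give a domain $\Omega_{k+1}=\Phi_k(\Omega_k)$ without low solutions. It has $h>0$ by Proposition~\ref{ground}, so its order is $k+1$. They also give a closed ball $\mathcal B_k$ of pairs, centred at $\Omega_{k+1}$, in which every pair of multiplicity two satisfies \eqref{persist} with $\ve=1/k$.

We can take $\Phi_k$ as close to the identity in $C^{2k-2}$ as we wish. We may therefore require that $\Omega_{k+1}$ lies in the interior of all earlier balls. We may also require that $\Phi_k$ changes the composition $\Phi_{k-1}\circ\dots\circ\Phi_2$ by less than $2^{-k}\ve_0$ in $C^{2k-2}$. For small $\ve_0$, the compositions converge in every $C^n$ norm to a smooth diffeomorphism $\Phi$ which is $C^1$-close to the identity.

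The domain $\Omega=\Phi(\Omega_2)$ is smooth. It has $\lambda_2=\lambda_3$ by continuity, and $\lambda_1<\lambda_2$, $\lambda_3<\lambda_4$ because it is close to $\Omega_2$. The pair $(\Omega,\lambda_2)$ lies in every $\mathcal B_k$, so it satisfies \eqref{persist} for every $\ve>0$. Thus $m(\lambda_2)\le\frac14S^2$ and there is no low solution. This is $(a)$.

\smallskip
{\bf Step 2.} The first eigenvalue.

Start from $\Omega_1=\mathcal D$, and pair every domain with its first eigenvalue. Fix distinct points $y_k\in\partial B_R$ converging to a different point. Suppose that $\Omega_k$ is smooth, has no low solution, and agrees with $B_R$ near $y_k$. At $y_k$ attach a ball of radius $w$ by a straight tube of length $w$ and radius $r\in(0,w/4]$.

As $w\to0$, these domains converge to $\Omega_k$ uniformly in $r$. Those with $r=w/4$ form a tame family, since Harnack chains give $h\ge cd^{\,C}$. So they have no low solution for small $w$.

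Fix such a $w$, small enough to avoid the other $y_n$ and their limit. As $r\to0$, the domains converge to the disjoint union of $\Omega_k$ and the small ball. Its first eigenvalue is simple, and the eigenfunction vanishes on the small ball. By Proposition~\ref{ground} and Lemma~\ref{dual}$(2)$, low solutions exist for small $r$. The family is tame on compact intervals of $r$. Thus Proposition~\ref{transition} gives $\Omega_{k+1}\supset\Omega_k$ and a ball $\mathcal B_k$ as in Step 1, now for multiplicity one.

Choose the values of $w$ so small that each domain lies in the interior of all earlier balls. The increasing union of the $\Omega_k$ is then a bounded domain, smooth away from $\lim y_k$, which lies in every $\mathcal B_k$. This is $(b)$.
\hfill$\Box$

\section{Appendix: An estimate on spherical caps}
\begin{lemma}\label{sphere}
There are a ball $B_R$ and a smooth radial function $V\ge1$ on $\overline{B_R}$ with the following properties. The first Dirichlet eigenvalue of $-\Delta+V$ is $25$. Every nontrivial solution $u\in H_0^1(B_R)$ of $-\Delta u+Vu=25u+u^3$ has $\|u\|_4^4>S^2$.
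\end{lemma}
\begin{proof}
We work on the unit sphere $\mathbb S^4$, with the coordinate $s=|x|^2/(1+|x|^2)$ given by stereographic projection. The normalized measure is $6s(1-s)\,ds$. For $0<\nu<1$ put $\ve=\nu(\nu+3)$. The function $\varphi={}_2F_1(-\nu,\nu+3;2;s)$ solves
\[
\Delta_{\mathbb S^4}\varphi=s(1-s)\varphi''+(2-4s)\varphi'=-\ve\varphi,\qquad\varphi(0)=1 .
\]
Its other Taylor coefficients are negative, so it is decreasing and concave. It tends to $-\infty$ as $s\to1$, and has one zero $s_\nu$. As $\nu\to0$, we have $\varphi\to1$ locally uniformly on $[0,1)$.

The cap $\{s<s_\nu\}$ has first eigenvalue $\ve$ and corresponds to a ball $B_R$. Put $\varrho=2/(1+|x|^2)$, $V=25-(2+\ve)\varrho^2$ and $u=\varrho v$. The equation becomes $-\Delta_{\mathbb S^4}v=\ve v+v^3$ on the cap. Since $S^2=4|\mathbb S^4|$, we must prove that $\int v^4>4$ in the normalized measure when $\nu$ is small.

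\smallskip
{\bf Step 1.} We estimate the positive and negative parts separately.

The solution $v$ changes sign. Let $v^*$ be the decreasing rearrangement of $v^+$ or $v^-$, supported in $\{s\le\sigma\}$. By the P\'olya-Szeg\H o inequality,
\[
0\le\mathcal Q:=\int\big(|\nabla v^*|^2-\ve(v^*)^2\big)\le\int(v^*)^4 .
\]
Write $v^*=\varphi z$, and put
\[
g(s)=\int_s^\sigma\frac{dr}{\varphi(r)^2r^2(1-r)^2},\qquad\Lambda_\nu(\sigma)=\sup_{0<s<\sigma}\varphi(s)^2s(1-s)g(s).
\]
In the variable $g$ we have $\mathcal Q=6\int_0^\infty z_g^2\,dg$ and $\int(v^*)^4\le6\Lambda_\nu(\sigma)^3\int_0^\infty z^4g^{-3}dg$. The radial Sobolev inequality, written in the variable $g=|x|^{-2}$, is $\int z^4g^{-3}dg\le\frac32(\int z_g^2\,dg)^2$. Hence $\int(v^*)^4\ge4\Lambda_\nu(\sigma)^{-3}$.

Let $\sigma_1\le\sigma_2$ be the two values of $\sigma$. It remains to show that
\begin{equation}\label{goal}
\Lambda_\nu(\sigma_1)^{-3}+\Lambda_\nu(\sigma_2)^{-3}>1 .
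\end{equation}
The cap $\{s<\sigma\}$ has measure $3\sigma^2-2\sigma^3$. Since $\{v>0\}$ and $\{v<0\}$ are disjoint, we have $\sigma_1+\sigma_2\le1$ and $s_\nu-\sigma_2\ge\sigma_1^2$.

\smallskip
{\bf Step 2.} We prove \eqref{goal} for $\nu=0$, that is $\varphi=1$, whenever $\sigma_1,\sigma_2>0$ and $\sigma_1+\sigma_2\le1$.

Put $s=1/(1+e^y)$, $\sigma=1/(1+e^{y_0})$ and $a=y_0+\sinh y_0$. Then
\[
\Lambda_0(\sigma)=\sup_{y>y_0}\frac{y+\sinh y-a}{1+\cosh y}.
\]
The supremum exceeds $1$ and is attained at a critical point. There $\Lambda_0=\coth(y/2)$ and $a=y-2\coth(y/2)$. So $T=1/\Lambda_0$ satisfies $a/2=\operatorname{artanh}T-1/T$. The condition $\sigma_1+\sigma_2\le1$ means $a_1+a_2\ge0$.

For $x>0$, the arithmetic-geometric mean inequality gives
\[
2\cosh^2x\ge\big(2x^2+\tfrac23x^4\big)+\big(2+\tfrac4{45}x^6\big)>3x^3 .
\]
Therefore $1-\tanh^3x\le\frac32\cosh^{-2}x<x^{-3}$. Suppose $T_1^3+T_2^3\le1$. Taking $x=1/T_2$ gives $\operatorname{artanh}T_1<1/T_2$, and likewise $\operatorname{artanh}T_2<1/T_1$. Then $a_1+a_2<0$, a contradiction.

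\smallskip
{\bf Step 3.} Suppose that \eqref{goal} fails along a sequence $\nu\to0$.

We have $\Lambda_\nu(\sigma)\le\varphi(\sigma)^{-2}\Lambda_0(\sigma)$, and $\Lambda_0$ is continuous. So Step 2 forces $\sigma_1\to0$. For $r\le\sigma_1$, the integrand defining $g$ is at most $r^{-2}+C/r$. Thus
\[
\Lambda_\nu(\sigma_1)\le\sup_{s<\sigma_1}\Big(1-\frac s{\sigma_1}+Cs\log\frac{\sigma_1}s\Big)\le1+e^{-c/\sigma_1}.
\]
By concavity, $\varphi(\sigma_2)\ge s_\nu-\sigma_2\ge\sigma_1^2$. Hence $\Lambda_\nu(\sigma_2)\le\varphi(\sigma_2)^{-2}(1-\sigma_2)^{-2}\le\sigma_1^{-8}$. The left side of \eqref{goal} is then at least $1-3e^{-c/\sigma_1}+\sigma_1^{24}$, which exceeds $1$ for small $\sigma_1$. This contradiction proves the lemma.
\end{proof}

\end{document}
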